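\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,geometry}
\newcommand{\R}{\mathbb R}\newcommand{\C}{\mathbb C}\newcommand{\Q}{\mathbb Q}
\newcommand{\bA}{\mathbb A}\newcommand{\bP}{\mathbb P}\newcommand{\bT}{\mathbb T}
\newcommand{\Ost}{\mathcal O}\newcommand{\Lcal}{\mathcal L}
\newcommand{\Th}{\operatorname{Th}}\newcommand{\Hom}{\operatorname{Hom}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}

\begin{document}
\title{Universal polynomials for multiple points of real maps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We establish a Thom--Kazarian principle, in terms of Pontryagin classes, for the multiple points of real algebraic maps of even codimension. Real sheets and conjugate pairs of sheets are counted together, with signs. The generating series of the resulting classes is the square root of the complex series times the exponential of pushed-forward universal polynomials. This holds for arbitrary proper maps up to eightfold points. It holds for all multiplicities if the corank is at most two, or if the map is locally stable in Mather's nice dimensions. The polynomials are computed from a weighted Hilbert matrix. For example, the signed number of real triple points of a general projection of a real fourfold to $\bP^6$ is minus the signature of its oriented real locus. In contrast with the complex theory, some restriction is necessary: the signed locus of $40$-fold points of a stable germ need not be a cycle.
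\end{abstract}

\section{Introduction}

Over $\C$, the class of the points covered $r$ times by a map $f:X\to Y$ is a universal expression in pushforwards of Chern classes. The shape of this expression was predicted by Kazarian \cite{Ka}, and Ohmoto \cite{Oh} proved it for all proper maps and all multi-singularity types. Ohmoto asks at the end of his paper for a real counterpart, going beyond coefficients mod $2$ and involving Pontryagin classes. We answer this question for multiple points, rationally and throughout the nice dimensions, and we show that it has no unrestricted answer.

The first difficulty is that the double locus of a real map has a boundary, where two real sheets merge. For an algebraic map the locus continues past this boundary as the intersection of two conjugate sheets. We therefore count all real points of $Y$ with $r$ \emph{complex} preimages, and attach a sign to each conjugate pair.

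Let $f:X\to Y$ be a proper morphism of smooth quasi-projective varieties over $\R$, and put
$$m=\dim X,\qquad l=\dim Y,\qquad \kappa=l-m=2k>0,\qquad \varepsilon=(-1)^{k+1}.$$
Let $\iota:Y_\R\to Y_\C$ be the inclusion of the real points. Let $N^\R(q)=\sum n_r^\R q^r$ be the series of signed real $r$-fold point classes, and $N^\C(q)$ the series of complex ones. Our formula is
$$N^\R(q)=\exp\Big(\sum_{r\ \mathrm{odd}}f_*(P_r)\,q^r\Big)\cdot\sqrt{\iota^*N^\C(\varepsilon q^2)},$$
where $P_r$ is a universal polynomial in the Pontryagin classes $p_i$ of $f^*TY_\R-TX_\R$. Table 1 shows the first cases, which hold without any hypothesis on the singularities of $f$. In the table,
$$s=f_*(1),\qquad \hat s=\varepsilon\,\iota^*f_{\C*}(1),\qquad \hat s_\kappa=\iota^*f_{\C*}(c_\kappa(f_\C)).$$

\begin{table}[h]
$$\begin{array}{c|l}\hline
r& r!\;n_r^\R\\ \hline
2& s^2+\hat s\\
3& s^3+3s\hat s+2f_*(p_k)\\
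4& s^4+6s^2\hat s+3\hat s^2+8s\,f_*(p_k)-6\hat s_\kappa\\ \hline
\end{array}$$
\caption{Real multiple-point formulas ($\kappa=2k$)}
\end{table}

The precise statements are Theorems \ref{A}, \ref{B} and \ref{C}. The argument has five steps.
\begin{itemize}
\item[(i)] We orient the real configurations in the Hilbert scheme so that the boundaries created by the collision of two points cancel. In the range of our theorem, all other collisions have codimension at least two (\S\ref{hilb}).
\item[(ii)] A cluster expansion splits $\log N^\R$ into a complex part and a part concentrated along $X_\R$. The latter is a characteristic class of the bundle map $df$ (\S\S\ref{cluster}--\ref{local}).
\item[(iii)] We evaluate this class by torus localization. In two variables the real and complex partition functions are $\det(1+\mathsf M)$ and $\det(1-\mathsf M^2)$ for one matrix $\mathsf M$ (\S\S\ref{torus}--\ref{plane}).
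\item[(iv)] We deduce that the class is a Pontryagin polynomial. In corank at most three this uses a parity argument for the rank stratification (\S\ref{univ}).
\item[(v)] From the Clebsch graph we construct a collision of $40$ real points which has codimension one and reverses the orientation (\S\ref{clebsch}).
\end{itemize}

Cohomology has real coefficients, possibly twisted by a sign local system. We do not treat torsion, or multi-singularity types other than multiple points. Section \ref{persp} lists what remains open.

\section{Preliminaries}

\subsection{Background}
Complex multiple-point formulas go back to the double-point formula \cite[\S9.3]{Fu} and to Kleiman's theory in corank one \cite{Kl}. For arbitrary corank see \cite{Ka,BS,Oh}, and see \cite{KR} for higher characteristic classes.

For smooth real \emph{immersions} there is Herbert's formula \cite{He}. For singular smooth maps, Ekholm and Sz\H ucs \cite{ES} obtained a triple-point formula in which a linking number appears as a correction term. In our formulas every term on the enumerative side is a count of multiple points. The idea of letting conjugate branches contribute with signs is familiar from Viro's encomplexed writhe \cite{Vi} and from Welschinger's invariants \cite{We}. Benoist \cite{Be} used real double points to obtain congruences for real algebraic cycles.

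Step (ii) adapts the inclusion--exclusion method of Li \cite{Li} and Rennemo \cite{Re}, which B\'erczi and Szenes \cite{BS} applied to complex multiple points. Step (iv) is in the spirit of Rim\'anyi's restriction method \cite{Ri}. Sums of square roots of complex weights over self-conjugate partitions, as in step (iii), also occur in the real topological vertex \cite{KPW}. Step (v) uses deformations of negative weight, following Pinkham \cite{Pi}.

\subsection{Orientations and signs}\label{signs}
Put $\nu=f^*TY_\R-TX_\R$. We assume that $f$ is \emph{oriented}: the orientation system of $\nu$ is identified with $f^*\Lcal$ for a sign local system $\Lcal$ on $Y_\R$. Thus we have $f_*:H^j(X_\R)\to H^{j+\kappa}(Y_\R;\Lcal)$. The coefficient of $q^r$ in our series is twisted by $\Lcal^r$. We work with local orientations and omit such twists from the notation.

Call $y\in Y_\R$ an \emph{ordinary $r$-fold point} if its complex fibre consists of $r$ points at which $f$ is immersive, with branches in general position. Write the fibre as $\{x_1,\dots,x_a,z_1,\bar z_1,\dots,z_b,\bar z_b\}$ with $x_i$ real. The normal space of the $r$-fold locus at $y$ is
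$$\bigoplus_i\nu_{x_i}\oplus\bigoplus_j\nu_{z_j},$$
where each summand is a cokernel of $df$. Use the given orientations on the first summands and the complex orientations on the others, and multiply by $\varepsilon^b$. Since $\kappa$ is even, this does not depend on the labelling. We call the locus with this coorientation the \emph{signed $r$-fold locus}. (For odd $\kappa$, exchanging two real sheets would reverse the coorientation.)

If $V$ is an oriented real vector space of even dimension and $A$ is any finite-dimensional real vector space, we orient $A\otimes V$ as a sum of copies of $V$. The choice of a basis of $A$ does not matter. On $\C\otimes V$ this is $(-1)^{\dim V/2}$ times the complex orientation.

Multiplying $X$ and $Y$ by an affine space, we assume, except in \S\ref{clebsch}, that $m$ and $l$ are even and $m\ge2$.

\subsection{Thom forms}
A smooth form on a singular space means a form which is locally the restriction of a smooth form on an ambient manifold. Such forms can be integrated over semialgebraic chains, and Stokes' formula holds.

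A \emph{Thom form} of an oriented bundle $V$ of even rank is a closed form on $V$ with fibrewise compact support and fibre integral $1$. It is \emph{thin} if its support is close to the zero section. This will only be required over compact sets.

\begin{lem}\label{glue}
A thin Thom form given near a closed subset of the base agrees, near that subset, with a global thin Thom form.
\end{lem}
\begin{proof}
Let $U_0$ be the given form, and $U_1$ a global thin Thom form invariant under $-1$. Rotate $U_0\times U_1$ through a right angle in $V\oplus V$ and integrate over the second factor. The homotopy formula gives $U_0-U_1=d\eta$, with $\eta$ supported close to the zero section. Take $U_1+d(\chi\eta)$ for a cutoff function $\chi$ on the base.
\end{proof}

\subsection{Equivariant integrals}\label{eqint}
Let a torus $\bT$ act on a space $N$. Let $\alpha$ be an equivariant class with closed support, near which an invariant fundamental cycle is given. Suppose that $\pi:N\to L$ is a proper equivariant map to a real representation with $L^\bT=0$. Put
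$$\int_N\alpha:=\frac1{e(L)}\int_N\alpha\cdot\pi^*\Th(L),$$
where $\Th$ and $e$ are the Thom and Euler classes. This is independent of $\pi$. Indeed, two choices can be compared with their product, and once the support is compact a further Thom class may be replaced by its Euler class. The integral is multiplicative under products of spaces. For smooth $N$ it is given by the fixed point formula \cite{AB}.

\section{Real Hilbert schemes}\label{hilb}

Let $M$ be a conjugation-invariant open subset of $X_\C$ whose real locus is oriented. Let $C_r=C_r(M)$ be the space of unordered configurations of $r$ points, and let $H_r$ be its closure in the Hilbert scheme. Denote their real loci by $C_r^\R\subset H_r^\R$. The tautological bundle $\Ost$ has fibre $\Ost_Z$ at $Z$. On $H_r^\R$ we regard it as a real bundle of rank $r$.

Moving $Z$ by vector fields gives, in coordinates with tangent space $T$, a bundle map
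\begin{equation}\label{theta}
\Theta:\Ost\otimes T\to TH_r
\end{equation}
on the smooth locus. It is an isomorphism on $C_r$. At a configuration with $b$ conjugate pairs, we orient $C_r^\R$ by $(-1)^b$ times the orientation transported by $\Theta$. Thus each pair carries $(-1)^{1+m/2}$ times its complex orientation.

\begin{definition}
A pair $(r,c)$ is \emph{tame} if
$$r\le8,\qquad\text{or}\qquad r\le11\text{ and }c\le3,\qquad\text{or}\qquad c\le2.$$
A real subscheme $Z$ is \emph{tame} if, at each real point of its support, the pair (length, embedding dimension) is tame.
\end{definition}

Tameness is an open condition on $H_r^\R$.

\begin{prop}\label{cycle}
The oriented manifold $C_r^\R$ defines a locally finite cycle on the tame part of $H_r^\R$.
\end{prop}
\begin{proof}
The punctual Hilbert scheme of length $j$ subschemes of $(\bA^c,0)$ has dimension $(c-1)(j-1)$ whenever $(j,c)$ is tame. For $c\le2$ this is Brian\c con's theorem \cite{Br}. The other two cases are theorems of Jelisiejew and Keneshlou \cite{JK}. A punctual subscheme of $\bA^m$ of embedding dimension at most $c\le m$ is a graph over a subscheme of a coordinate $c$-plane, given by $m-c$ elements of its maximal ideal. Hence the tame subschemes supported at one point lie in a subset of $H_j$ of dimension at most $m+(m-1)(j-1)$, that is, of codimension at least $j-1$.

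The boundary of $C_r^\R$ is a chain of dimension $rm-1$, so we may ignore subsets of codimension two. Near $Z$, the space $H_r$ is the product of the spaces $H_j$ for the connected components of $Z$. We may thus ignore those $Z$ with two nonreduced components, in particular those with a nonreduced nonreal component. By the estimate above we may also ignore real components of length at least $3$.

There remains one real double point. Here $H_2$ is smooth, with chart
$$x_1^2+\alpha x_1+\beta=0,\qquad x_i=a_i+b_ix_1\quad(i\ge2).$$
In this chart $\det\Theta$ is, up to sign, the norm of $2x_1+\alpha$, namely $4\beta-\alpha^2$. It changes sign across the wall, and so does $(-1)^b$. Hence the orientation extends across the wall.
\end{proof}

\section{Real Thom--Kazarian Principle}

\subsection{Multiple-point classes}
By a partition of unity, choose a smooth family of holomorphic charts
$$\lambda_y:(Y_\C,y)\to(T_yY_\R\otimes\C,0),\qquad y\in Y_\R,$$
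commuting with conjugation and having differential the identity. For $Z$ close to $f^{-1}(y)$ put
$$\mathbf s(Z,y)=\lambda_y\circ f|_Z\in\Ost_Z\otimes T_yY_\R .$$
The zero set $\{Z\subset f^{-1}(y)\}$ of this section is proper over $Y_\R$. Let $c(f)$ be the maximum of $\dim\ker df$ on $X_\R$. If $(r,c(f))$ is tame, all real zeros are tame.

\begin{definition}
Suppose that $(r,c(f))$ is tame. The class $n_r^\R(f)\in H^{r\kappa}(Y_\R;\Lcal^r)$ is the integral, over the cycle $C_r^\R$, of the Euler class localized by $\mathbf s$. It is represented by the form $\int_{C_r^\R}\mathbf s^*U$, where $U$ is a thin Thom form.
\end{definition}

The same construction over $C_r$, with $y\in Y_\C$, defines $n_r^\C(f)\in H^{2r\kappa}(Y_\C)$ for every $r$. The localized Euler class is the topological form of the refined Gysin map \cite[Ch.~19]{Fu}, so $r!\,n_r^\C$ is the class $n_{A_0^r}(f)$ of \cite{Oh}. We set $n_0^\R=n_0^\C=1$.

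\begin{prop}\label{enum}
If $f_\C$ is locally stable and $(r,c(f))$ is tame, the closure of the signed $r$-fold locus is an integral cycle, and it represents $n_r^\R(f)$.
\end{prop}
\begin{proof}
At a zero $(Z,y)$, local stability implies that vector fields on $X$ and tangent vectors of $Y$ together span $\Ost_Z\otimes T_yY$ (cf.\ \cite{Ga}). Stratify $H_r-C_r$ by iterated singular loci. Vector fields on $X$ are tangent to the strata, so $\mathbf s$ is transverse to zero on each of them. The nonreduced zeros therefore have dimension less than $l-r\kappa$.

By stability, the same holds for the reduced zeros that do not come from ordinary $r$-fold points. The localized class is thus the class of the manifold of ordinary $r$-fold points. Relative to the complex orientations, each conjugate pair contributes the sign $(-1)^{1+m/2}(-1)^{l/2}=\varepsilon$.
\end{proof}

\subsection{Main Theorems}

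\begin{thm}[Real multiple-point formula]\label{A}
For each even $\kappa>0$ there are polynomials $P_r\in\Q[p_1,p_2,\dots]$, for odd $r$, of cohomological degree $(r-1)\kappa$, with the following property. For every proper oriented map $f$ of codimension $\kappa$ and every $n$ such that $(n,c(f))$ is tame,
\begin{equation}\label{main}
\sum_r n_r^\R(f)\,q^r=\exp\Big(\sum_{r\ \mathrm{odd}}f_*P_r(\nu)\,q^r\Big)\cdot\Big(\sum_j\iota^*n_j^\C(f)\,(\varepsilon q^2)^j\Big)^{1/2}
\end{equation}
modulo $q^{n+1}$.
\end{thm}

No genericity is assumed. By \cite{Oh}, the last factor equals
$$\exp\Big(\frac12\sum_j\iota^*f_{\C*}(R_{A_0^j})\frac{(\varepsilon q^2)^j}{j!}\Big),$$
where the $R_{A_0^j}$ are Kazarian's residual polynomials. Our proof does not use this fact.

\begin{thm}[The residual polynomials]\label{B}
Put $\Phi(x)=\prod_{i=0}^k(w_i^2-x^2)$ and $e=w_0\cdots w_k/t$. Let $\mathsf M$ be the matrix with entries
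$$\mathsf M_{ab}=\frac{(-1)^a\,e\,q^{2a+1}}{a+b+1}\prod_{c=1}^a\frac{\Phi(ct)}{(ct)^2}\qquad(a,b\ge0).$$
Under the substitution $1+p_1+p_2+\cdots=\prod_i(1+w_i^2)/(1+t^2)$ we have
\begin{equation}\label{det}
\sum_{r\ \mathrm{odd}}P_r\,q^r=\frac1{2e}\log\frac{\det(1+\mathsf M)}{\det(1-\mathsf M)} .
\end{equation}
This determines $P_r$ if $(r-5)\kappa<16$. For maps with $c(f)\le3$, any polynomials satisfying \eqref{det} may be used in \eqref{main}. In particular,
$$P_1=1,\qquad P_3=\frac{p_k}3,\qquad P_5=\frac15\Big(p_k^2+3\sum_{i=1}^k4^{i-1}p_{k-i}\,p_{k+i}\Big).$$
\end{thm}

\begin{thm}[Failure for many points]\label{C}
For every $r\ge40$ and every even $\kappa\ge82$ there is a locally stable real multi-germ of codimension $\kappa$ whose signed $r$-fold locus is not a cycle. All of its $r$-fold points have only real sheets, so no change in the weights of conjugate pairs can remove the boundary.
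\end{thm}

\subsection{Examples}

\subsubsection{The nice dimensions}
For even $\kappa>0$, Mather's nice dimensions \cite{Ma1} are $m<6\kappa+8$ if $\kappa\ge4$, and $m\le20$ if $\kappa=2$.

\begin{cor}\label{nice}
If $f_\C$ is locally stable and $(m,l)$ is nice, then all signed multiple-point loci are cycles, and their classes satisfy \eqref{main} to all orders.
\end{cor}
\begin{proof}
If $r\kappa>l$, both the locus and the cohomology group vanish. So let $(r-1)\kappa\le m$. For $\kappa\ge4$ this gives $r\le8$. For $\kappa=2$ it gives $r\le11$, and $c(f)\le3$ because the corank $4$ locus has codimension $24$.
\end{proof}

Table 1 follows from Theorems \ref{A} and \ref{B} and the complex double-point formula.

\subsubsection{General projections}
\begin{cor}
Let $r$ be odd. Let $X$ be a smooth real projective variety of dimension $(r-1)\kappa$ with oriented real locus. Let $f:X\to\bP^{r\kappa}$ be locally stable, with $(r,c(f))$ tame. Then the signed number of real $r$-fold points of $f$ is the Pontryagin number
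$$\int_{X_\R}P_r(-TX_\R).$$
\end{cor}
\begin{proof}
Take for $\Lcal$ the orientation system of $\R\bP^{r\kappa}$. The untwisted cohomology of this space lies in degree $0$, and the twisted cohomology lies in the top degree. Hence only $f_*P_r$ survives in the coefficient of $q^r$ in \eqref{main}.
\end{proof}

In the nice dimensions a general linear projection is locally stable \cite{Ma2}, so the count does not depend on the projective embedding of $X$. For a fourfold in $\bP^6$ it equals $-\operatorname{sign}(X_\R)$. There are thus at least $|\operatorname{sign}(X_\R)|$ real triple points.

As a check, let $X=\bP^2\times\bP^2\subset\bP^8$, with the real structure whose real points are the Hermitian matrices of rank one. Then $X_\R=\C\bP^2$. The centre of projection is a general pencil of $3\times3$ matrices. Simultaneous diagonalization shows that it lies in exactly one trisecant plane. So there is exactly one triple point, and it has three real sheets or one, according to the eigenvalues of the pencil.

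Similarly, any real eightfold with real locus $\C\bP^4$ has at least $(25+3\cdot15)/5=14$ real quintuple points under a general projection to $\bP^{10}$.

\section{Proof of Theorems}

\subsection{Cluster expansion}\label{cluster}
Let $E$ be a real bundle of even rank $l$ over a manifold $B$. Let $M$ be either $X_\C$, or the family $T\otimes\C$ for a real bundle $T$ over $B$. Give $M$ a conjugation-invariant metric.

Consider Thom forms $U_r^\R$ and $U_r$ of $\Ost\otimes E$ over the families $H_r^\R(M)$ and $H_r(M)$, for $r\le n$. We call them a \emph{$\rho$-system} if each $U_r$ is invariant under conjugation and if
\begin{gather*}
U(W\sqcup W')=U(W)U(W'),\qquad U^\R(Z\sqcup Z')=U^\R(Z)U^\R(Z'),\\
U^\R(W\sqcup\overline W)=(-1)^{|W|l/2}U(W)
\end{gather*}
whenever the two parts are at distance greater than $\rho$.

\begin{lem}\label{system}
Thin $\rho$-systems exist for every $\rho>0$. Let $B_0\subset B$ and $M_0\subset M$ be closed, with $M_0$ invariant under conjugation. Then a thin $\rho$-system given near $\{b\in B_0,\ Z\subset M_0\}$ extends to a thin $2\rho$-system.
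\end{lem}
\begin{proof}
The second assertion contains the first. Choose $\rho<\rho_1<\dots<\rho_n<2\rho$, and suppose that the forms in lengths less than $r$ make a $\rho_{r-1}$-system.

The three rules define Thom forms in length $r$ on the open sets where a splitting at distance greater than $\rho_{r-1}$ exists. Two splittings give the same form, as one sees from their common refinement. The result also agrees with the given form near $\{b\in B_0,\ Z\subset M_0\}$.

Apply Lemma \ref{glue} to the union of this closed set with the closed set where a splitting at distance at least $\rho_r$ exists. Finally, average $U_r$ with its conjugate.
\end{proof}

Now take $M=X_\C$ and $E=TY_\R$. We may replace $B=Y_\R$ by a relatively compact open subset with the same homotopy type, so all smallness conditions are uniform. Take a thin $\rho$-system, and let $\omega=\mathbf s^*U$ and $\omega^\R=\mathbf s^*U^\R$, extended by zero.

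Define \emph{connected forms} $\gamma$ on $C_r\times B$ and $\gamma^\R$ on $C_r^\R\times B$ recursively by
\begin{align*}
\omega(W)&=\sum_{\pi}\prod_{W'\in\pi}\gamma(W'),\\
\omega^\R(Z)&=\sum_{\pi=\bar\pi}\ \prod_{Z'=\overline{Z'}}\gamma^\R(Z')\prod_{\{W,\overline W\}}(-1)^{|W|l/2}\gamma(W).
\end{align*}
The first sum runs over the set partitions of $W$. The second runs over the conjugation-invariant set partitions of $Z$, and its products run over the real blocks and over the pairs of conjugate blocks. All these forms have even degree.

\begin{lem}\label{support}
The connected forms vanish on configurations of diameter greater than $r\rho$.
\end{lem}
\begin{proof}
Join two points when their distance is at most $\rho$. A configuration of diameter greater than $r\rho$ then has several components. In the real case they are permuted by conjugation. So the configuration has a splitting of one of the three kinds above.

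Consider the sum over partitions with more than one block. By induction, every block meeting both parts contributes zero. The remaining terms add up to the right-hand side of the corresponding product rule, which is the whole form $\omega$ or $\omega^\R$. Hence the one-block term vanishes.
\end{proof}

Inverting the definition expresses $\gamma^\R$ as a finite sum of products of the forms $\omega^\R$ and $\omega$. Each product is a smooth closed form on a product of real and complex Hilbert schemes. In particular, all integrals below converge. The exponential formula for set partitions gives
\begin{equation}\label{log}
\log N^\R(q)-\tfrac12\,\iota^*\log N^\C(\varepsilon q^2)=\sum_r q^r\Big[\int_{C_r^\R}\gamma^\R\Big].
\end{equation}
The factor $\frac12$ occurs because $W$ and $\overline W$ give the same pair. The sign $\varepsilon^{|W|}$ is the one computed in Proposition \ref{enum}.

\subsection{Local classes}\label{local}
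Let $\varphi:T\to E$ be a map of real bundles of even ranks $m$ and $l$ over $B$, with $E-T$ oriented. Suppose that $\dim\ker\varphi\le c$ everywhere and that $(r,c)$ is tame.

Over the total space of $E$, with fibre coordinate $v$, consider the maps $\psi(z)=v+\varphi(z)$ on $T\otimes\C$ and the sections $\mathbf s=\psi|_Z$. All real zeros are tame. Form $\gamma^\R$ as above, and let $C_r^0\subset C_r^\R$ consist of the configurations with barycentre $0$. Put
$$P_r(\varphi)=\Big[\int_{C_r^0\times E}\gamma^\R\Big]\in H^{(r-1)\kappa}(B),$$
the integral being taken along the fibres.

We check that this is well defined. By Lemma \ref{support}, the points of $Z$ are bounded on the support of the integrand. Then $v$ is bounded too, since the Thom forms are thin.

On a product of Hilbert schemes the barycentre map is a trivial fibration, by translation. So its zero fibre is a cycle on the tame part, by Proposition \ref{cycle}. Let $\chi$ be a compactly supported smooth function of the power sums $\sum_{z\in Z}z^{\otimes a}$, $a\le r$, equal to $1$ near the support of $\gamma^\R$. Take the forms so thin that each term of $\chi\gamma^\R$ is supported in the tame part. Stokes' formula, applied term by term, gives
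\begin{equation}\label{stokes}
d\int\chi\gamma^\R=\pm\int d\chi\wedge\gamma^\R=0 .
\end{equation}

The same argument over $B\times[0,1]$, together with Lemma \ref{system}, shows that $P_r(\varphi)$ is independent of the choices. It also shows that $P_r(\varphi)$ is invariant under homotopies of $\varphi$ with $\dim\ker\le c$. The class commutes with pullback. Reversing the orientation of $E-T$ multiplies it by $(-1)^{r-1}$, since a configuration has $r$ real points modulo $2$ and the barycentre has been removed.

\begin{prop}\label{push}
If $(r,c(f))$ is tame, the coefficient of $q^r$ in \eqref{log} is $f_*P_r(df)$.
\end{prop}
\begin{proof}
Choose charts $\mu_x$ for $x\in X_\R$ in the same way as the $\lambda_y$. A real configuration of small diameter lies close to $X_\R$. By the inverse function theorem there is a unique nearby $x\in X_\R$ with $\sum_{z\in Z}\mu_x(z)=0$. For small $\rho$, Lemma \ref{support} therefore lets us integrate first over $C_r^0(T_xX_\R\otimes\C)$ and then over $x$.

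The inner integral is a form $\alpha$ on $X_\R\times Y_\R$ supported near the graph of $f$. Identify $T_yY_\R$ with $E_x=T_{f(x)}Y_\R$ by parallel transport, and use $v=\lambda_y(f(x))$ as normal coordinate to the graph. This preserves orientation because $l$ is even. The section $\mathbf s$ is now the restriction to $Z$ of
$$\lambda_y\circ f\circ\mu_x^{-1}(z)=v+\psi_1(z),\qquad\psi_1(0)=0 .$$

Fix small balls in $z$ and $v$, independent of $\rho$, on which $d\psi_1$ is close to $df_x$. On these balls all the maps
$$v+(1-u)\psi_1(z)+u\,df_x(z),\qquad0\le u\le1,$$
have corank at most $c(f)$. Take $\rho$ much smaller than the radii, and take the forms sufficiently thin. Then throughout the homotopy the supports stay inside the balls and inside the tame part.

By \eqref{stokes}, the class of $\alpha$ in cohomology with fibrewise compact supports is unchanged by the homotopy. At $u=1$, Lemma \ref{system} extends the transported forms from slightly smaller balls to a system on $T\otimes\C$. So the fibre integral of $\alpha$ is $P_r(df)$. Thus $[\alpha]$ is $P_r(df)$ times the Thom class of the graph, and its integral over $x$ is $f_*P_r(df)$.
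\end{proof}

\subsection{Localization}\label{torus}
Let a torus $\bT$ act on oriented real vector spaces $K$, $Q$ and $F$ without nonzero fixed vectors. Put
$$T=K\oplus F,\qquad E=Q\oplus F,\qquad\varphi=0\oplus\mathrm{id}_F .$$
Finite-dimensional approximations of $B\bT$ define $P_r(\varphi)\in H^*(B\bT)$ whenever $(r,\dim K)$ is tame. Set
$$\mathcal Z^\R(q)=\sum_rq^r\int_{H_r^\R(K_\C)}e(\Ost\otimes Q),\qquad
\mathcal Z^\C(q)=\sum_rq^r\int_{H_r(K_\C)}e(\Ost\otimes Q).$$

\begin{lem}\label{loc}
In the tame range,
$$\frac{e(Q)}{e(K)}\sum_rP_r(\varphi)\,q^r=\log\mathcal Z^\R(q)-\tfrac12\log\mathcal Z^\C(\varepsilon q^2).$$
In particular, $P_r(\varphi)$ has rational coefficients and does not depend on $F$.
\end{lem}
\begin{proof}
A neighbourhood of $H_r(K_\C)$ in $H_r(T_\C)$ consists of graphs, and is the total space of $\Ost\otimes F$. At $v=0$ the section $\mathbf s$ is the tautological one. Hence the equivariant integrals of $\omega^\R|_{v=0}$ and $\omega|_{v=0}$ are the coefficients of $\mathcal Z^\R$ and $\mathcal Z^\C$.

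Let $L$ be the sum of the nontrivial $\bT$-summands of $\bigoplus_{a=2}^r\operatorname{Sym}^aT$. Map a real zero-cycle of degree $r$ to $T\oplus L$ by its barycentre and its centred power sums. A cycle mapping to $0$ is $\bT$-invariant, so it is $r[0]$. The map is weighted homogeneous, and therefore proper.

We may use this one map in \S\ref{eqint} for all the products of Hilbert schemes that occur in $\gamma^\R$. By multiplicativity, the coefficient of $q^r$ on the right-hand side of the lemma is
$$\frac1{e(T)e(L)}\int_{C_r^\R\times\{0\}}\gamma^\R\,\Th(T)\Th(L)
=\frac1{e(T)e(L)}\int_{C_r^0\times E}\gamma^\R\,\Th(E)\Th(L).$$
The equality holds term by term. In the last integral the support of $\gamma^\R$ is bounded. By the argument of \eqref{stokes}, both Thom classes may be replaced by Euler classes. The result is $P_r(\varphi)\,e(E)/e(T)$.
\end{proof}

Write $P_r(t;w)$ for this polynomial, where $t_i$ and $w_j$ are the rotation weights of $K$ and $Q$. It has two properties.
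\begin{itemize}
\item[(a)] It is symmetric in the $t_i$ and in the $w_j$. Changing the sign of one variable multiplies it by $(-1)^{r-1}$.
\item[(b)] Setting $w_1=t_1$ gives the polynomial for the remaining variables.
\end{itemize}
Property (a) follows from naturality. For (b), deform the zero map equivariantly to the identity on the common plane, and apply Lemma \ref{loc}.

\subsection{Two variables}\label{plane}
Let $\dim K=2$, with weight $t$, and let $Q$ have weights $w_0,\dots,w_k$. We use standard facts from \cite{Na}.

The space $H_r(K_\C)$ is smooth and symplectic. Its fixed points are the monomial ideals in the eigencoordinates $z,\bar z$, indexed by the partitions $\lambda$ of $r$. The tangent weights are $\pm h(\square)t$ and the weights of $\Ost$ are $c(\square)t$, where $h$ is the hook length and $c$ the content. The real fixed points are the self-conjugate partitions.

Our orientation of $H_r^\R$ is the symplectic one. Indeed, for $m=2$ both give a conjugate pair its complex orientation.

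\begin{lem}\label{sign}
At a self-conjugate $\lambda$ with $d$ diagonal boxes, the Euler class of $TH_r^\R$ is $(-1)^{(r-d)/2}\,t^r\prod_\square h(\square)$.
\end{lem}
\begin{proof}
Only the sign is in question. For a real symplectic representation of the circle, let $\operatorname{sgn}$ be the sign of the product of its nonzero rotation weights, each plane being oriented symplectically.

Put $V=\Ost_Z$ and $\mathfrak g=\operatorname{End}V$. The description of the Hilbert scheme as a symplectic quotient gives an isomorphism of real symplectic representations
$$(\mathfrak g\otimes K)\oplus(V\oplus V^*)\simeq T_\lambda\oplus(\mathfrak g\oplus\mathfrak g^*).$$
The form on $\mathfrak g\otimes K$ is the trace form times the area form.

Let $v_c=v_{-c}$ be the number of boxes of content $c$, and put $u=\sum_{c>0}v_c=(r-d)/2$. Let $n_h$ be the number of planes of weight $h>0$ in $\mathfrak g$. Then
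$$\operatorname{sgn}(V\oplus V^*)=(-1)^u,\qquad\operatorname{sgn}(\mathfrak g\oplus\mathfrak g^*)=(-1)^{\sum n_h}.$$

For an invariant metric on $V$, the trace form is positive on $\operatorname{Sym}^2V$ and negative on $\Lambda^2V$. A fixed line of sign $\sigma$ in $\mathfrak g$ contributes $\sigma$ to $\operatorname{sgn}(\mathfrak g\otimes K)$. A plane of sign $\sigma$ and weight $h$ gives the weights $\sigma(1\pm h)$. It thus contributes $\sigma$ if $h=1$, and $-1$ if $h\ge2$.

The number $n_1=2\sum_{c\ge0}v_cv_{c+1}$ is even. It follows that $\operatorname{sgn}T_\lambda=(-1)^{u+a_0+a_1}$, where
$$a_0=\binom d2+\sum_{c>0}v_c^2,\qquad a_1=\sum_{c\ge0}v_cv_{c+1}$$
count the fixed lines and the planes of weight one in $\Lambda^2V$.

The sequence $v_0,v_1,\dots$ falls from $d$ to $0$ by steps of size $0$ or $1$. At a step of size $0$ we have $v_cv_{c+1}\equiv v_{c+1}$ modulo $2$. At a step of size $1$ the product is even. Hence $a_1\equiv u-\binom d2\equiv a_0$, and the sign is $(-1)^u$.
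\end{proof}

For $\lambda=(a_1,\dots,a_d\,|\,b_1,\dots,b_d)$ in Frobenius notation, Frobenius' formula reads
$$\frac1{\prod h(\square)}=\frac1{\prod a_i!\,b_i!}\det\Big(\frac1{a_i+b_j+1}\Big).$$
At a real fixed point we have $a_i=b_i$ and
$$e(\Ost\otimes Q)=\prod_{i=1}^d\Big(w_0\cdots w_k\prod_{c=1}^{a_i}\Phi(ct)\Big).$$
By Lemma \ref{sign}, the contribution of $\lambda$ to $\mathcal Z^\R$ is the principal minor $\det(\mathsf M_{a_ia_j})$. Hence $\mathcal Z^\R(q)=\det(1+\mathsf M)$.

On the complex side, the contribution of an arbitrary $\lambda$ to $\mathcal Z^\C(\varepsilon q^2)$ is
$$(-q^2)^{|\lambda|}\prod_\square\frac{\Phi(c(\square)t)}{h(\square)^2t^2}=(-1)^d\det(\mathsf M_{a_ib_j})\det(\mathsf M_{b_ia_j}).$$
By the Cauchy--Binet formula, $\mathcal Z^\C(\varepsilon q^2)=\det(1-\mathsf M^2)$. Lemma \ref{loc} now gives
\begin{equation}\label{two}
e\sum_rP_r(t;w)\,q^r=\frac12\log\frac{\det(1+\mathsf M)}{\det(1-\mathsf M)}=\sum_{j\ \mathrm{odd}}\frac{\operatorname{tr}\mathsf M^j}j .
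\end{equation}
This series is odd in $q$.

\subsection{Proof of Theorems \ref{A} and \ref{B}}\label{univ}
We use Stembridge's theorem \cite{St}. Let a polynomial over $\Q$ be symmetric in the $x_i$ and in the $y_j$, and suppose that it becomes independent of $x_1$ when $y_1=x_1$. Then it is a polynomial in the homogeneous components of $\prod(1+y_j)/\prod(1+x_i)$.

By \eqref{log} and Proposition \ref{push}, we must show that $P_r(\varphi)$ vanishes for even $r$, and that it is a universal polynomial in $p(E-T)$ for odd $r$.

\subsubsection{The case $r\le8$}
There is no condition on the corank, so $\varphi$ may be deformed to $0$. Thus $P_r(\varphi)$ is the characteristic class of the pair $(T,E)$ given by $P_r(t;w)$.

For even $r$, property (a) shows that $P_r(t;w)$ vanishes at $t_1=w_1=0$. By (b), it then vanishes identically in every rank.

For odd $r$, Stembridge's theorem applies to the variables $t_i^2$ and $w_j^2$. It gives a polynomial $P_r(p)$, which is unique when $\dim K$ is large. By (b), this polynomial serves for all ranks.

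\subsubsection{The case $c\le3$}
For odd $r$, let $P_r(p)$ be any homogeneous polynomial that specializes to $P_r(t;w)$ when $\dim K=2$. One exists by Stembridge's theorem. For even $r$ take $P_r=0$, in agreement with \eqref{two}. By (b), these choices are also correct when $K=0$.

Let $G\subset O(m)\times O(l)$ be the subgroup of pairs with equal determinants. Let $\mathcal U\subset\Hom(\R^m,\R^l)$ be the open set of maps of corank at most $c$. It suffices to show that the universal class
$$\delta=P_r(\varphi)-P_r(p(E-T))\in H_G^{(r-1)\kappa}(\mathcal U)$$
vanishes. Twisted coefficients are covered by passing to a double cover.

The corank $i$ stratum $\Sigma^i$ has codimension $i(i+\kappa)\equiv i$ modulo $2$. It retracts equivariantly onto the orbit of $0\oplus\mathrm{id}$. So its equivariant cohomology, with any sign twist, lies in even degrees and injects into the cohomology of a maximal torus of the stabilizer.

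Suppose that $\delta$ vanishes on $\bigcup_{j<i}\Sigma^j$. On $\bigcup_{j\le i}\Sigma^j$ it is then the Gysin image of a class $\delta'$ on $\Sigma^i$.

If $i$ is odd, $\delta'$ has odd degree and is zero. If $i$ is $0$ or $2$, the restriction of $\delta$ to the maximal torus vanishes, by Lemma \ref{loc} and the choice of $P_r$. This restriction is $\delta'$ times the normal Euler class. That class is $1$ or $\pm\Phi(t)$, so again $\delta'=0$.

By induction $\delta=0$. This proves Theorem \ref{A}, and with \eqref{two} it proves \eqref{det} and the assertion about $c(f)\le3$.

\subsubsection{The explicit polynomials}
The kernel of the substitution in Theorem \ref{B} is spanned by the Schur polynomials whose diagrams contain a fixed rectangle with sides $2$ and $k+2$ \cite{BR}. It therefore begins in cohomological degree $8(k+2)=4\kappa+16$. So $P_r$ is determined if $(r-5)\kappa<16$.

Put $\beta_c=\Phi(ct)/(ct)^2$. Formula \eqref{two} gives
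$$P_1=1,\qquad P_3=\frac{e^2-\beta_1}3,\qquad P_5=\frac{e^4}5-\frac{e^2\beta_1}4+\frac{\beta_1\beta_2}5 .$$
Partial fractions give
$$\frac{\Phi(x)}{t^2-x^2}=\sum_{i=0}^kp_{k-i}(-x^2)^i+\frac{t^2\beta_1}{t^2-x^2}.$$
Expanding at infinity, we get $p_{k+i}=-(-t^2)^i\beta_1$ for $i\ge1$. Setting $x=0$ and $x=2t$, we get
$$e^2=p_k+\beta_1,\qquad\beta_2=\frac{\beta_1}4-\frac34\sum_{i=0}^kp_{k-i}(-4t^2)^i .$$
Hence $P_3=p_k/3$. In $P_5$ the terms $p_k\beta_1$ and $\beta_1^2$ cancel, and the stated formula remains. \qed

\subsection{Proof of Theorem \ref{C}}\label{clebsch}

\subsubsection{The algebra}
Let $\Gamma$ be the Clebsch graph. Its $16$ vertices are the even subsets of $\{1,\dots,5\}$. Two of them are adjacent, written $i\sim j$, if their symmetric difference has four elements. Let $N(i)$ be the set of neighbours of $i$.

The graph has $40$ edges and no triangles. Its automorphism group is transitive on vertices, and on ordered pairs of distinct nonadjacent vertices. The ten non-neighbours of a vertex span a Petersen graph. It follows that $\Gamma$ is connected and not bipartite, even after two nonadjacent vertices are deleted.

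Put $\sigma=\sum_vx_v$ and $S=\R[x_v:v\in\Gamma]/(\sigma)$, a polynomial ring in $15$ variables. Let $I\subset S$ be generated by the $96$ monomials $x_ix_j$ with $i\not\sim j$, including $i=j$. Put $A=S/I$ and $Z_0=\operatorname{Spec}A$.

Since there are no triangles, $A_3=0$. The space $A_2$ is spanned by the edges, modulo the $16$ relations $x_v\sigma$. These relations are independent because $\Gamma$ is connected and not bipartite. So $A$ has Hilbert function $(1,15,24)$ and length $40$.

Let $Z_1$ be the set of the $40$ indicator vectors of edges, in the affine space $\sigma=2$. The polynomials $x_i^2-x_i$, and $x_ix_j$ for distinct $i\not\sim j$, vanish on $Z_1$. Translate $Z_1$ so that its barycentre is the origin. Comparing lengths, we see that $Z_0=\lim_{\tau\to0}\tau Z_1$.

\begin{lem}\label{tangent}
The tangent space $\Hom_S(I,A)$ lies in degrees $0$ and $-1$. Its part of degree $-1$ has dimension at most $16$.
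\end{lem}
\begin{proof}
Positive degrees are excluded by $A_3=0$. If $j\not\sim i$ and $h\not\sim i$, every $\phi\in\Hom_S(I,A)$ satisfies
\begin{equation}\label{syz}
x_h\,\phi(x_ix_j)=x_j\,\phi(x_ix_h).
\end{equation}
This excludes degree $-2$, and lower degrees are impossible since $I$ is generated by quadrics. Let $\phi$ have degree $-1$.

\emph{Step 1.} Let $j,h$ be distinct and nonadjacent, and suppose that $x_hu=x_ju'$ in $A_2$. We claim that the coefficients of $u$ are constant on $N(h)$. In the span of the edges we have $x_hu-x_ju'=\sum c_vx_v\sigma$. So $c_v+c_{v'}=0$ on every edge of $\Gamma-\{j,h\}$, and hence $c=0$ on that graph. The coefficient of $x_v$ in $u$ therefore equals $c_h$ for all $v\in N(h)$. In particular, every edge monomial is nonzero in $A_2$.

\emph{Step 2.} We claim that $\phi(x_ix_j)$ lies in the span of $x_i$ and $x_j$. By \eqref{syz} and Step 1, its coefficients are constant on $N(h)$ for every $h\ne j$ with $h\not\sim i$ and $h\not\sim j$.

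Write $\hat a$ for the complement of $\{a\}$. Then $N(\emptyset)=\{\hat1,\dots,\hat5\}$, and $N(ab)$ consists of $\hat a$, $\hat b$ and the three pairs disjoint from $ab$. For $(i,j)=(\emptyset,12)$, use $h=\emptyset,13,14,15,23,24,25$. For $i=j=\emptyset$, use all pairs $h$. In both cases the sets $N(h)$ are linked by overlaps and cover $\Gamma-\{i,j\}$. Since $\sigma=0$, the claim follows.

\emph{Step 3.} For distinct $i\not\sim j$ write $\phi(x_ix_j)=a_{ij}x_j+a_{ji}x_i$. If $j\sim h$ are non-neighbours of $i$, then \eqref{syz} gives $a_{ij}=a_{ih}$. The Petersen graph is connected, so $a_{ij}=a_i$ depends only on $i$.

Write $\phi(x_i^2)=(2a_i+b_i)x_i$. Apart from the terms $b_ix_i$, the map $\phi$ agrees on the generators with the derivation $\sum a_v\,\partial/\partial x_v$. For an edge $ij$, apply $\phi$ to the identity $\sum_vx_ix_jx_v=0$ in $S$. We obtain
$$\Big(\sum_va_v+b_i+b_j\Big)x_ix_j=0 .$$
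Since $\Gamma$ is connected and not bipartite, $b_i=-\frac12\sum a_v$ for all $i$. So $\phi$ is determined by the $16$ numbers $a_v$.
\end{proof}

\subsubsection{The wall}
\begin{lem}\label{wall}
The space $H=H_{40}(\bA^{15})$ is smooth at $Z_0$. Near $Z_0$ its nonreduced locus is a smooth hypersurface $D$, and every real point off $D$ consists of $40$ real points. The function $\det\Theta$ vanishes along $D$ to odd order.
\end{lem}
\begin{proof}
By translation, $H=\bA^{15}\times H^0$, where $H^0$ is the locus of barycentre zero. The whole Hilbert scheme splits in the same way. Take the affine chart of $H^0$ on which a fixed monomial basis of $A$ remains a basis. Its coordinate ring $R$ is a domain, graded by the scaling action. The grading is nonnegative, because the basis lies in degrees at most $2$ and contains a basis of $S_1$.

By Lemma \ref{tangent}, the positive part of the cotangent space of $H^0$ at $Z_0$ has dimension at most $16-15=1$, and it lies in degree one. By Nakayama's lemma, after shrinking $\operatorname{Spec}R_0$ we have $R=R_0[\tau]$ with $\deg\tau=1$. Here $\tau\ne0$, because $Z_1$ is not a fixed point. Since $R$ is a graded domain, it is a polynomial ring over $R_0$.

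The line over $Z_0$ contains the smooth point $Z_1$. Hence $\operatorname{Spec}R_0$ and $H$ are smooth at $Z_0$. Put $D=\{\tau=0\}$; its points are punctual subschemes. A nearby real point with $\tau\neq0$ can be moved close to $Z_1$ by a real translation and scaling. It therefore consists of $40$ distinct real points.

It follows that $\det\Theta$ is a unit times $\tau^n$. By equivariance, $n$ is the difference of the sums of the degrees in the source and target of \eqref{theta} at $Z_0$. The source is spanned by the vector fields $g\,\partial/\partial x$, of degree $\deg g-1$, so its sum is $15(-1+24)=345$. The sum for the target is $-16$. Thus $n=361$.
\end{proof}

\subsubsection{The germ}
Let $E=\R^{15+\kappa}$, and let $Y$ be the space of polynomial maps $g:\bA^{15}\to E$ of degree at most $40$. Put $X=\{(x,g):g(x)=0\}$, and let $f:X\to Y$ be the projection. Let $g_0$ consist of the $96$ generators of $I$ followed by zeros. The germ of $f$ at $(0,g_0)$ has local algebra $A$. It is locally stable, because $Y\to A\otimes E$ is surjective.

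The pairs $(Z,g)$ with $g|_Z=0$ form a vector bundle $\mathcal N$ over $H$. The projection $\mathcal N\to Y$ is an embedding near $(Z_0,g_0)$, since $Z_0$ is the entire fibre of $f$. Its image is the closure of the $40$-fold locus. Its normal bundle is $(\Ost\otimes E)/TH$.

Off $D$, the map $\Theta$ identifies this bundle with
$$(\Ost\otimes E)/(\Ost\otimes T)=\bigoplus_{i=1}^{40}\nu_{x_i}.$$
A local frame of $\Ost$ at $Z_0$ orients $\Ost\otimes E$ and $\Ost\otimes T$. Because $\kappa$ is even, the quotient orientation does not depend on the frame, and it is the coorientation of \S\ref{signs}. It therefore differs from a fixed orientation of the normal bundle by the sign of $\det\Theta$.

By Lemma \ref{wall}, this sign changes across $D$. So the boundary of the signed locus is twice the hypersurface of $\mathcal N$ lying over $D$. For $r>40$, multiply by an affine space and add $r-40$ real immersive branches in general position. \qed

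\section{Perspectives}\label{persp}

\subsection{The first obstruction}
For stable maps of arbitrary corank, the signed $r$-fold locus is a cycle if $r\le8$, and it may fail to be one if $r\ge40$. We do not know the first value at which it fails. The proof of Theorem \ref{A} uses the bound $r\le8$ only through Proposition \ref{cycle}. Any extension of that proposition to larger $r$ in all embedding dimensions therefore extends the formula.

\subsection{The remaining coefficients}
For $\kappa\ge8$, Theorem \ref{B} determines $P_7$ only modulo classes that vanish on maps of corank at most three. The other coefficients are given by Lemma \ref{loc} with $\dim K\ge4$, but we have not evaluated them.

\subsection{Other types and other coefficients}
The cluster expansion should apply to any multi-singularity type whose real geometric subsets form cycles. It would be interesting to classify these types. One may also ask for a lift of \eqref{main} to Chow--Witt groups, as suggested in \cite{Oh}. Theorem \ref{C} indicates that such a refinement will likewise need a restriction on the multiplicity or on the singularities.

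\end{document}
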